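\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathrm{KL}}
\newcommand{\Alt}{\mathrm{Alt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Lower Bounds for A/B Testing: A One-Draw Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an A/B test, two unknown distributions are sampled in order to find the one
with the larger mean. Kaufmann, Capp\'e and Garivier proved
distribution-dependent lower bounds for this problem, under a fixed confidence
and under a fixed budget. We give a short, self-contained proof of their
theorem, with the same constants. The usual argument computes the
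Kullback-Leibler divergence between two laws of the whole stopped experiment and
then applies the data-processing inequality. Ours examines only the first
observation: a single use of Jensen's inequality shows that the supremum $M$ of
a certain score over all strategies satisfies $M\leq\max\{0,M-\epsilon\}$, and
both bounds follow from $M\leq 0$. No likelihood-ratio process, Wald identity,
chain rule, data-processing inequality or truncation of the stopping time is
needed.
\end{abstract}

\section{Introduction}

An experimenter who compares two versions of a product shows one of them to each
incoming user, records the response, and eventually declares a winner. Both the
version shown and the moment of the declaration may depend on the responses seen
so far. A lower bound on the cost of such an A/B test has to cover every way of
using this freedom, and this is where the work in its proof lies.

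The problem is that of \emph{best arm identification in a two-armed bandit
model}. A model is a pair $\nu=(\nu_1,\nu_2)$ of probability distributions on
$\R$, called arms, with means $\mu_1$ and $\mu_2$. Each draw of arm $a$ returns
a fresh sample from $\nu_a$. A \emph{strategy} $\cA$ is a sequence of Borel maps
\[
s_n:\R^n\longrightarrow
\{\text{draw }1,\ \text{draw }2,\ \text{recommend }1,\ \text{recommend }2\},
\qquad n\geq 0,
\]
where $s_n$ gives the next action as a function of the first $n$ observations.
The experiment ends at the first recommendation. We write $\hat a$ for the
recommended arm, $N_a$ for the number of draws of arm $a$, and $\tau=N_1+N_2$.
This is the customary triple of sampling, stopping and recommendation rules,
written as functions of the observations. We also admit strategies that may run
forever, so the event $(\hat a=i)$ means that the strategy stops and recommends
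$i$. Probabilities and expectations under $\nu$ are denoted by $\bP_\nu$ and
$\bE_\nu$.

Let $\cM$ be a class of models, each with a unique best arm $a^*$. In the
\emph{fixed-confidence setting}, a strategy is \emph{$\delta$-PAC} if
$\bP_\nu(\hat a=a^*)\geq 1-\delta$ for all $\nu\in\cM$, and it is judged by
$\bE_\nu[\tau]$. In the \emph{fixed-budget setting}, an algorithm specifies for
each budget $t$ a strategy with $\tau=t$, and it is judged by its error
probability $p_t(\nu)=\bP_\nu(\hat a\neq a^*)$. It is \emph{consistent} if
$p_t(\nu)\to0$ for all $\nu\in\cM$. The main theorem of \citet[Theorem~1]{KCG14}
limits the performance achievable in each setting. Our purpose is to prove that
theorem more simply.

\bigskip
\noindent\textbf{Related works.}
Lower bounds of this type go back to \citet{Wald45} and \citet{Hoeffding53} for
one stream of observations, and to \citet{LR85} for bandits.
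\citet{KCG14,KCG16} deduce theirs from the \emph{transportation inequality}
\begin{equation}\label{eq:transport}
\bE_\nu[N_1]\,\K(\nu_1,\nu_1')+\bE_\nu[N_2]\,\K(\nu_2,\nu_2')
\ \geq\ d\big(\bP_\nu(E),\bP_{\nu'}(E)\big),
\end{equation}
where $\K$ is the Kullback-Leibler divergence, $d(x,y)$ is its value for
Bernoulli laws with means $x$ and $y$, and $E$ is an event determined at time
$\tau$. They obtain \eqref{eq:transport} from a change of measure at the
stopping time, the conditional Jensen inequality and Wald's identity.

The simplest earlier proof that we know follows \citet{GMS19}; see also
\citet{GK21}. It identifies the left side of \eqref{eq:transport} with the
divergence between the two laws of the stopped history, and then applies data
processing. At a deterministic horizon the identification is the chain rule. At
an unbounded stopping time it requires either the stopped likelihood ratio and
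Wald's identity, or a truncation followed by a passage to the limit.
\citet[Chapter~33]{LS20} replace the last step by the Bretagnolle-Huber
inequality, which gives $\log(1/(4\delta))$ in place of $\log(1/(2\delta))$.
\citet{Bal26} describes this chain of arguments as the common proof of
instance-dependent limits, and measures the loss at each step. \citet{DS26}
recover \eqref{eq:transport} from a more general inequality for e-variables
against composite hypotheses.

Our Lemma~\ref{lem:main} is not new as a statement: it is a dual form of
\eqref{eq:transport}, and corresponds to a two-valued e-variable in the language
of \citet{DS26}. The two ideas in its proof are also classical. The Jensen step
is the easy half of the variational formula of \citet{DV83}, applied to one
observation. Conditioning on the first observation and optimizing over what
follows is the principle of dynamic programming. It has been used in sequential
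analysis since \citet{ABG49}, and \citet{NJ13} apply it, on the space of
posterior beliefs, to obtain lower bounds for Bayesian active testing. Our
contribution is to combine these ideas so that the dynamic program reduces to an
inequality for a single real number. We are not aware of an earlier proof of
this form.

\bigskip
\noindent\textbf{Contents of the paper.}
The proof given here differs from the standard one in three ways:
\emph{(i)} its only density is that of one arm with respect to another, and no
divergence between histories appears; \emph{(ii)} unbounded stopping times need
no separate treatment, as there is no induction on the horizon, martingale or
limit in time; and \emph{(iii)} each bound comes from one explicit choice of a
parameter, without any study of the function $d$.

Section~\ref{sec:bounds} states the theorem and its companion for uniform
sampling. Section~\ref{sec:proof} contains the complete proofs. The Appendix,
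on which these proofs do not depend, covers randomized strategies and recovers
\eqref{eq:transport}. The matching algorithms of \citet{KCG14} are not
revisited.

\section{Lower Bounding the Complexity}\label{sec:bounds}

For probability distributions $p$ and $q$, let
$\K(p,q)=\int\log(dp/dq)\,dp$ if $p\ll q$, and $\K(p,q)=+\infty$ otherwise. Fix
$\nu\in\cM$ with $\mu_1>\mu_2$, and let
$\Alt=\{\nu'\in\cM:\mu_1'<\mu_2'\}$ be the set of models in which the other arm
is best. The bounds involve the quantities
\[
c^*(\nu)=\inf_{\nu'\in\Alt}\ \max_{a=1,2}\K(\nu_a',\nu_a)
\qquad\text{and}\qquad
c_*(\nu)=\inf_{\nu'\in\Alt}\ \max_{a=1,2}\K(\nu_a,\nu_a'),
\]
with the conventions $\inf\emptyset=+\infty$, $1/0=+\infty$ and $1/\infty=0$.

\begin{theorem}[Kaufmann, Capp\'e and Garivier]\label{thm:main}
In the fixed-budget setting, every consistent algorithm has
\[
\limsup_{t\to\infty}-\frac1t\log p_t(\nu)\leq c^*(\nu).
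\]
In the fixed-confidence setting, for $0<\delta\leq0.15$, every $\delta$-PAC
strategy has
\[
\bE_\nu[\tau]\geq\frac{1}{c_*(\nu)}\log\frac{1}{2\delta}.
\]
\end{theorem}

The original statement assumes that distinct arm distributions are always at
finite divergence from each other. This assumption is not used below.

A strategy uses \emph{uniform sampling} if it draws the two arms in pairs, so
that $N_1=N_2=\tau/2$ (budgets are then even). For such strategies the maximum
over the arms can be replaced by an average \citep[Theorem~2]{KCG14}.

\begin{theorem}[Kaufmann, Capp\'e and Garivier]\label{thm:uniform}
Under uniform sampling, Theorem~\ref{thm:main} holds with $c^*(\nu)$ and
$c_*(\nu)$ replaced respectively by
\[
I^*(\nu)=\inf_{\nu'\in\Alt}\frac{\K(\nu_1',\nu_1)+\K(\nu_2',\nu_2)}{2}
\quad\text{and}\quad
I_*(\nu)=\inf_{\nu'\in\Alt}\frac{\K(\nu_1,\nu_1')+\K(\nu_2,\nu_2')}{2}.
\]
\end{theorem}

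\section{Elements of Proof}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Both bounds come from the next lemma, which is proved in
Section~\ref{sec:prooflemma}. The number $c_a$ should be read as the price of one
draw of arm $a$.

\begin{lemma}\label{lem:main}
Let $\nu$ and $\nu'$ be any two models, and let $c_1,c_2$ be real numbers with
$c_a>\K(\nu_a,\nu_a')$. For every strategy, every $i\in\{1,2\}$ and every
$\lambda\geq1$,
\[
\bP_\nu(\hat a=i)\log\lambda-\log\big(1+(\lambda-1)\bP_{\nu'}(\hat a=i)\big)
\ \leq\ c_1\bE_\nu[N_1]+c_2\bE_\nu[N_2].
\]
\end{lemma}

Each bound of Theorem~\ref{thm:main} is trivial when the corresponding infimum
is infinite, so we assume that it is finite.

\paragraph{Fixed-Confidence Setting.}
Let $c>c_*(\nu)$, and pick $\nu'\in\Alt$ with $\max_a\K(\nu_a,\nu_a')<c$. A
$\delta$-PAC strategy has $\bP_\nu(\hat a=1)\geq1-\delta$ and
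$\bP_{\nu'}(\hat a=1)\leq\delta$. Lemma~\ref{lem:main} with $c_1=c_2=c$, $i=1$
and $\lambda=\delta^{-2}$ gives
\[
c\,\bE_\nu[\tau]\ \geq\ 2(1-\delta)\log\frac1\delta
-\log\Big(1+\frac1\delta-\delta\Big)
\ =\ \log\frac1\delta
-\Big[2\delta\log\frac1\delta+\log(1+\delta-\delta^2)\Big].
\]
Both terms in the bracket increase on $(0,1/e)$. For $\delta\leq0.15$ their sum
is therefore at most
\[
0.3\log(20/3)+\log(1.1275)<0.570+0.121<\log2 .
\]
Hence $c\,\bE_\nu[\tau]\geq\log(1/(2\delta))$, and we let $c$ decrease to
$c_*(\nu)$.

\paragraph{Fixed-Budget Setting.}
Let $b>c>c^*(\nu)$, and pick $\nu'\in\Alt$ with $\max_a\K(\nu_a',\nu_a)<c$.
Lemma~\ref{lem:main} with the two models exchanged, $c_1=c_2=c$, $i=2$ and
$\lambda=e^{bt}$ gives
\[
\log\big(1+e^{bt}p_t(\nu)\big)\ \geq\ \big(1-p_t(\nu')\big)\,bt-ct .
\]
Consistency gives $p_t(\nu')\to0$, so the right side tends to $+\infty$. Thus
$p_t(\nu)\geq e^{-bt}$ for all large $t$. Since $b>c^*(\nu)$ is arbitrary, the
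bound follows. \qed

\subsection{Proof of Lemma~\ref{lem:main}: The First Draw}\label{sec:prooflemma}

The idea is that a draw costs more than it can bring, so that the best strategy
is to stop at once. Fix $\nu,\nu',c_1,c_2,i$ and $\lambda$, and let
$\epsilon=\min_a\{c_a-\K(\nu_a,\nu_a')\}>0$. To each strategy $\cA$ attach the
three numbers
\[
P(\cA)=\bP_\nu(\hat a=i),\quad
W(\cA)=1+(\lambda-1)\bP_{\nu'}(\hat a=i),\quad
C(\cA)=c_1\bE_\nu[N_1]+c_2\bE_\nu[N_2],
\]
and the score
\[
G(\cA)=P(\cA)\log\lambda-\log W(\cA)-C(\cA)\ \in\ [-\infty,\log\lambda].
\]
Let $M$ be the supremum of $G$ over \emph{all} strategies. We must show that
$M\leq0$.

If $\cA$ recommends an arm without drawing, then $(P,W,C)$ is $(1,\lambda,0)$ or
$(0,1,0)$, and $G(\cA)=0$. In particular, $M$ is finite.

Otherwise $\cA$ begins by drawing some arm $a$. After observing $z$ it follows
the strategy $\cA_z$ given by the maps $s_{n+1}(z,\cdot)$, $n\geq0$. Integrating
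over this first observation gives
\begin{equation}\label{eq:first}
P(\cA)=\int P(\cA_z)\,d\nu_a,\qquad
W(\cA)=\int W(\cA_z)\,d\nu_a',\qquad
C(\cA)=c_a+\int C(\cA_z)\,d\nu_a ,
\end{equation}
by Tonelli's theorem, which also shows that the integrands are measurable in
$z$. Since $\K(\nu_a,\nu_a')$ is finite, the density $r=d\nu_a/d\nu_a'$ exists
and $\log r$ is $\nu_a$-integrable. Restrict the middle integral to $\{r>0\}$
and apply Jensen's inequality:
\begin{equation}\label{eq:jensen}
\log W(\cA)\ \geq\ \log\int\frac{W(\cA_z)}{r(z)}\,d\nu_a
\ \geq\ \int\log W(\cA_z)\,d\nu_a-\K(\nu_a,\nu_a').
\end{equation}
The functions $P$ and $\log W$ are bounded, so \eqref{eq:first} and
\eqref{eq:jensen} can be combined, even when $C(\cA)=+\infty$, into
\[
G(\cA)\ \leq\ \int G(\cA_z)\,d\nu_a+\K(\nu_a,\nu_a')-c_a\ \leq\ M-\epsilon .
\]

The two cases together give $M\leq\max\{0,M-\epsilon\}$. As $M$ is finite, this
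forces $M\leq0$. \qed

\subsection{Proof of Theorem~\ref{thm:uniform}}

If $c>I_*(\nu)$, there are $\nu'\in\Alt$ and prices $c_a>\K(\nu_a,\nu_a')$ with
$(c_1+c_2)/2=c$. Under uniform sampling the right side of Lemma~\ref{lem:main}
is again $c\,\bE_\nu[\tau]$. Likewise, if $c>I^*(\nu)$, there are $\nu'\in\Alt$
and prices $c_a>\K(\nu_a',\nu_a)$ with average $c$, and the right side is $ct$.
The two computations of Section~\ref{sec:proofmain} then apply unchanged. \qed

\section{Conclusion}

The lower bounds for A/B testing follow from Jensen's inequality for one
observation. Adaptive sampling and random stopping are both handled by the fact
that what remains of a strategy after one draw is again a strategy. The argument
needs prices strictly above the divergences, and this loses nothing because the
constants of the theorem are infima. The proof of Lemma~\ref{lem:main} does not
use that there are two arms or that the observations are real, so it applies as
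it stands to any finite number of arms on any measurable space.

\appendix

\section{Two Consequences of Lemma~\ref{lem:main}}

\paragraph{Randomized Strategies.}
As in \citet{KCG14}, the strategies above are functions of the observations
alone. If a strategy also uses an independent random seed, Lemma~\ref{lem:main}
holds for each value of the seed. Its left side is a convex function of the pair
$\big(\bP_\nu(\hat a=i),\bP_{\nu'}(\hat a=i)\big)$, so the inequality survives
averaging over the seed. Theorems~\ref{thm:main} and~\ref{thm:uniform} therefore
hold for randomized strategies as well.

\paragraph{The Transportation Inequality.}
Suppose that the two divergences in \eqref{eq:transport} and $\bE_\nu[\tau]$ are
finite, and that the strategy stops almost surely under $\nu'$. Put
$x=\bP_\nu(E)$ and $y=\bP_{\nu'}(E)$. Replacing $E$ by its complement if
necessary, assume that $x\geq y$. Modify the recommendation so that $\hat a=1$
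exactly on $E$, and let each $c_a$ decrease to $\K(\nu_a,\nu_a')$ in
Lemma~\ref{lem:main}. The left side of \eqref{eq:transport} is then at least
$x\log\lambda-\log(1-y+\lambda y)$ for every $\lambda\geq1$. If $0<y\leq x<1$,
this expression equals $d(x,y)$ at $\lambda=x(1-y)/(y(1-x))$. If $y=0$ or $x=1$,
it tends to $d(x,y)$ as $\lambda\to\infty$. This proves \eqref{eq:transport}.

\end{document}
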